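\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eq}{\mathrm{eq}}

\begin{document}

\title{On regional proximality beyond amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regionally proximal relation of a minimal flow is an equivalence relation whenever the acting group is amenable. We show that this property does not characterize amenability. It holds for every group whose Furstenberg boundary has a topologically transitive fourth power, and the exponent four is sharp. Such groups include all wreath products $H\wr\Z$ and all groups of piecewise projective homeomorphisms of the line. In particular, the property holds for every subgroup of a certain finitely presented nonamenable group. We also characterize the groups for which every minimal flow without nontrivial equicontinuous factors is weakly mixing of all orders, and we show that nontrivial quasimorphisms obstruct the transitivity of regional proximality.
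\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the following question about discrete groups.

\begin{question}\label{Q-main}
For which groups $G$ is the regionally proximal relation an equivalence relation on every minimal $G$-flow? In particular, must such a group be amenable?
\end{question}

We say that $G$ has {\em property} (Q) if it is a group of this kind. By a theorem of Ellis and Gottschalk \cite{EG}, property (Q) says that the maximal equicontinuous factor of a minimal $G$-flow is obtained simply by identifying regionally proximal points. Veech \cite{Veech} proved that abelian groups have property (Q); see also Ellis and Keynes \cite{EK}. McMahon \cite{McM78} proved that the relation is transitive on every minimal flow with an invariant measure, so that all amenable groups have property (Q). He also found a minimal flow of a nonamenable group on which transitivity fails \cite{McM76}.

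Further criteria for individual flows were given in \cite{AEE, AG}, and Veech's theorem was recently extended to commutative semigroups \cite{BDGL}. Question~\ref{Q-main} is left open by this literature, although we do not know a place where it is formally posed. As far as we know, no nonamenable group has been shown to have property (Q).

We give a sufficient condition in terms of the Furstenberg boundary $\partial G$. A group is amenable exactly when $\partial G$ is a point, so the condition includes the amenable case.

\begin{theorem}\label{thm:main1}
If the diagonal action of $G$ on $(\partial G)^4$ is topologically transitive, then $G$ has property {\rm (Q)}. The exponent $4$ cannot be replaced by $3$.
\end{theorem}

A flow is {\em weakly mixing of all orders} if all of its finite powers are topologically transitive. We show that many nonamenable groups have such a Furstenberg boundary. This answers the second part of Question~\ref{Q-main} in the negative, even if the property is required of all subgroups.

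\begin{theorem}\label{thm:main2}
Let $G$ be a wreath product $H\wr\Z$, with $H$ arbitrary, or a group of piecewise projective homeomorphisms of $\R$. Then $\partial G$ is weakly mixing of all orders, and $G$ has property {\rm (Q)}. In particular, there is a finitely presented nonamenable group all of whose subgroups have property {\rm (Q)}.
\end{theorem}

The last group is the one constructed by Lodha and Moore \cite{LM}, following Monod \cite{Mon13}.

A second classical theorem on amenable groups states that a minimal flow with no nontrivial equicontinuous factor is weakly mixing of all orders (see \cite{McM78, Aus}, and \cite{Gla05} for weak mixing over general groups). This fails for the action of a nonabelian free group on its space of ends, and it leads to a companion question.

\begin{question}\label{Q-wm}
For which groups $G$ is every minimal $G$-flow without nontrivial equicontinuous factors weakly mixing of all orders?
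\end{question}

Here we obtain a complete answer: it is enough to test one flow.

\begin{theorem}\label{thm:main3}
For a group $G$, the following are equivalent:
\begin{enumerate}
\item $\partial G$ is weakly mixing of all orders;
\item every minimal $G$-flow without nontrivial equicontinuous factors is weakly mixing of all orders;
\item a finite product of minimal $G$-flows is topologically transitive whenever the product of their maximal equicontinuous factors is.
\end{enumerate}
\end{theorem}

As a consequence, there is a finitely generated nonamenable group all of whose minimal flows are weakly mixing of all orders. In the opposite direction we have a necessary condition for property (Q).

\begin{theorem}\label{thm:main4}
If $G$ has property {\rm (Q)}, then every quasimorphism $G\to\R$ is at bounded distance from a homomorphism. In particular, no acylindrically hyperbolic group has property {\rm (Q)}.
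\end{theorem}

Theorems~\ref{thm:main1} and \ref{thm:main4} do not give a full characterization of the groups with property (Q), and so the first part of Question~\ref{Q-main} is only partly answered.

Our proof of Theorem~\ref{thm:main1} starts from McMahon's idea \cite{McM78} of building a pseudometric from the measures of the sections of an invariant set. We replace his invariant measure by a family of measures indexed by $\partial G$. The resulting pseudometric is always invariant but need not be continuous, and the fourth power of $\partial G$ is what gives continuity. For wreath products we use the nonsingular action on $H^\Z$ that Monod \cite{Mon22} used to compute bounded cohomology, and for groups acting on the line we use a displacement argument found in \cite{Cal, Mon22}. Theorem~\ref{thm:main4} parallels the role of bounded cocycles and quasimorphisms in the theory of model-theoretic connected components \cite{GK, Hru}.

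The paper is arranged as follows. Section~\ref{sec:2} recalls the basic notions and proves two lemmas on return times. Section~\ref{sec:3} contains the proofs of the first assertion of Theorem~\ref{thm:main1} and of Theorem~\ref{thm:main3}. Section~\ref{sec:4} is devoted to Theorem~\ref{thm:main2}. Section~\ref{sec:5} shows that the exponent $4$ is sharp and proves Theorem~\ref{thm:main4}.

\section{Boundaries and Return Times\label{sec:2}}

In this section we fix terminology and state the classical results that we need. We then draw two consequences from the transitivity of powers of $\partial G$. All groups are discrete and of arbitrary cardinality, and flows are not assumed to be metrizable.

\subsection{Regional proximality}

A {\em $G$-flow} is a nonempty compact Hausdorff space $X$ with an action of $G$ by homeomorphisms. Products carry the diagonal action. For $U,V\subseteq X$ put
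$$N(U,V)=\{g\in G: gU\cap V\neq\varnothing\}.$$
The flow is {\em (topologically) transitive} if $N(U,V)\neq\varnothing$ for all nonempty open $U$ and $V$, that is, if every nonempty open invariant set is dense. It is {\em minimal} if every orbit is dense. In that case finitely many translates of any nonempty open set cover $X$.

\begin{definition}
A pair $(x,y)\in X^2$ is {\em regionally proximal} if for all open $U\ni x$ and $V\ni y$ and every neighborhood $\alpha$ of the diagonal, there is $g\in G$ with $g(U\times V)\cap\alpha\neq\varnothing$. The set of these pairs is denoted $Q(X)$.
\end{definition}

The relation $Q(X)$ is closed, invariant, reflexive and symmetric. Let $\pi:X\to X_{\eq}$ be the maximal equicontinuous factor, and put $S(X)=\{(x,y):\pi(x)=\pi(y)\}$.

\begin{theorem}[Ellis--Gottschalk \cite{EG}]\label{T-EG}
$S(X)$ is the smallest closed invariant equivalence relation containing $Q(X)$.
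\end{theorem}

Thus $Q(X)$ is an equivalence relation if and only if $Q(X)=S(X)$. A continuous invariant pseudometric on $X$ vanishes on $Q(X)$, and therefore on $S(X)$.

If $X$ is minimal, then $\pi$ is {\em semi-open}: the image of a nonempty open set has nonempty interior. Indeed, if $K$ is a closed set with nonempty interior, then finitely many translates of the closed set $\pi(K)$ cover $X_{\eq}$.

\subsection{Boundaries}

Let $P(X)$ be the flow of Radon probability measures on $X$ with the weak* topology. For open $U\subseteq X$, the map $\nu\mapsto\nu(U)$ is lower semicontinuous.

\begin{definition}
A {\em $G$-boundary} is a minimal flow $X$ such that the orbit closure of every $\nu\in P(X)$ contains a point mass.
\end{definition}

By minimality the orbit closure then contains all point masses. Hence, for a boundary $X$,
\begin{equation}\label{E-boundary}
\sup_{g\in G}\nu(\phi\circ g)=\max\phi\qquad(\nu\in P(X),\ \phi\in C(X,\R)).
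\end{equation}
Equivalently, $\sup_g(g\nu)(U)=1$ for every nonempty open $U$. Taking for $\nu$ the uniform measure on a finite set, we see that every finite subset of $X$ can be moved into every nonempty open set. In particular $Q(X)=X^2$, so $X_{\eq}$ is a point.

\begin{theorem}[Furstenberg; see {\cite[Chapter III]{Gla76}}]\label{T-Fur}
There is a $G$-boundary $\partial G$ of which every $G$-boundary is a factor. For every $G$-flow $X$, the flow $P(X)$ has a subflow that is a $G$-boundary. Consequently there is a continuous equivariant map $\partial G\to P(X)$.
\end{theorem}

\begin{definition}
Let $\cW_n$ be the class of groups $G$ for which $(\partial G)^n$ is transitive, and let $\cW=\bigcap_n\cW_n$.
\end{definition}

Transitivity passes to factors, so $G\in\cW_n$ if and only if $X^n$ is transitive for every $G$-boundary $X$. A boundary of a quotient of $G$ is a $G$-boundary, so these classes are closed under quotients.

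\begin{lemma}\label{L-measures}
Let $Z$ be a product of $k$ minimal flows and let $\Omega=(\partial G)^k$. There is a continuous equivariant map $\omega\mapsto\mu_\omega$ from $\Omega$ to $P(Z)$ with the following property. For every nonempty open $W\subseteq Z$ there are $\delta>0$ and a nonempty open $C\subseteq\Omega$ such that $\mu_\omega(W)>\delta$ for all $\omega\in C$.
\end{lemma}

\begin{proof}
For $k=1$ take the map given by Theorem~\ref{T-Fur}, and fix $\omega\in\Omega$. Finitely many translates of $W$ cover $Z$, so $\mu_{g\omega}(W)=\mu_\omega(g^{-1}W)>0$ for some $g$. Lower semicontinuity gives $\delta$ and $C$.

For general $k$, take the Radon products of these measures. They depend continuously on $\omega$ by the Stone--Weierstrass theorem, and the required property follows because $W$ contains a product of nonempty open sets.
\end{proof}

\subsection{Two lemmas on return times}

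\begin{lemma}\label{L-point}
Let $\Omega$ be either $\partial G$ or a flow that is weakly mixing of all orders, and let $X$ be a minimal flow. For every $x\in X$ and all nonempty open $U\subseteq X$ and $B,B'\subseteq\Omega$, there is $g\in N(B,B')$ with $gx\in U$.
\end{lemma}

\begin{proof}
Choose a finite $F\subseteq G$ with $X=\bigcup_{a\in F}a^{-1}U$. There is $h\in G$ such that $hB$ meets $a^{-1}B'$ for every $a\in F$. In the weakly mixing case this follows from the transitivity of $\Omega^F$. If $\Omega=\partial G$, pick a point in each $a^{-1}B'$ and let $h^{-1}$ move all of these points into $B$. Now choose $a\in F$ with $ahx\in U$ and put $g=ah$.
\end{proof}

The next lemma is our substitute for the Poincar\'e recurrence theorem. Two copies of $\partial G$ keep two sets large in measure, while two copies of $\Omega$ control where the returns take place.

\begin{lemma}\label{L-return}
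Let $\Omega$ be a flow such that $\Omega^2\times(\partial G)^2$ is transitive, and let $X$ be a minimal flow. For all nonempty open $B,B'\subseteq\Omega$ and $U_1,U_2\subseteq X$,
$$N(B,B')\cap N(U_1,U_1)\cap N(U_2,U_2)\neq\varnothing.$$
\end{lemma}

\begin{proof}
Let $b\mapsto\nu_b$ be the map $\partial G\to P(X)$ of Lemma~\ref{L-measures}. Choose $\delta>0$ and nonempty open $C_1,C_2\subseteq\partial G$ such that $\nu_b(U_l)>\delta$ for $b\in C_l$, $l=1,2$. Put $C=C_1\times C_2$ and fix an integer $n>\delta^{-2}$.

We construct $g_1,\dots,g_n\in G$ and nonempty open sets $A_j\subseteq\Omega$ and $D_j\subseteq(\partial G)^2$, starting from $A_0=\Omega$ and $D_0=(\partial G)^2$. Given $A_{j-1}$ and $D_{j-1}$, use transitivity to choose
$$g_j\in N(A_{j-1}\times A_{j-1}\times D_{j-1},\ B\times B'\times C),$$
and put $A_j=A_{j-1}\cap g_j^{-1}B$ and $D_j=D_{j-1}\cap g_j^{-1}C$.

Let $i<j$. There is $\omega\in A_{j-1}$ with $g_j\omega\in B'$. Since $A_{j-1}\subseteq A_i$, we also have $g_i\omega\in B$. Thus $g_jg_i^{-1}\in N(B,B')$ whenever $i<j$.

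Take $(b_1,b_2)\in D_n$. For each $j$,
$$(\nu_{b_1}\times\nu_{b_2})\big(g_j^{-1}(U_1\times U_2)\big)=\nu_{g_jb_1}(U_1)\,\nu_{g_jb_2}(U_2)>\delta^2.$$
By the choice of $n$, two of the sets $g_j^{-1}(U_1\times U_2)$ intersect, say those with indices $i<j$. Then $g_jg_i^{-1}$ also lies in $N(U_1,U_1)\cap N(U_2,U_2)$.
\end{proof}

\section{Regional Proximality and Weak Mixing\label{sec:3}}

In this section we show that the open invariant subsets of a product of minimal flows are governed by the equicontinuous factors, provided that enough powers of $\partial G$ are transitive. Property (Q) and the weak mixing theorem both follow from this.

\subsection{Sections of open invariant sets}

For $O\subseteq X\times Z$ and $x\in X$, write $O_x=\{z\in Z:(x,z)\in O\}$.

\begin{proposition}\label{P-sections}
Let $X$ be a minimal flow and let $Z$ be a product of $k\ge1$ minimal flows. Assume either that $k=1$ and $G\in\cW_4$, or that $G\in\cW$. If $O\subseteq X\times Z$ is open and invariant, then $\overline{O_x}=\overline{O_y}$ for all $(x,y)\in S(X)$.
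\end{proposition}

\begin{proof}
Let $\Omega=(\partial G)^k$ and $\mu_\omega\in P(Z)$ be as in Lemma~\ref{L-measures}. Under either assumption, Lemmas~\ref{L-point} and \ref{L-return} apply to $\Omega$. For $\omega\in\Omega$ and $x,y\in X$ define
\begin{gather*}
f(\omega,x)=\mu_\omega(O_x),\\
u(\omega,x,y)=\mu_\omega(O_x\cup O_y),\qquad v(\omega,x,y)=\mu_\omega(O_x\cap O_y).
\end{gather*}
These functions are invariant, since $O_{gx}=gO_x$ and $\mu_{g\omega}=g\mu_\omega$.

They are also lower semicontinuous. To see this, fix $(\omega_0,x_0,y_0)$. By regularity there are open sets $V,V'$ with $\overline V\subseteq O_{x_0}$ and $\overline{V'}\subseteq O_{y_0}$ that exhaust these sections up to arbitrarily small $\mu_{\omega_0}$-measure. By compactness of the closures, $V\subseteq O_x$ and $V'\subseteq O_y$ for all $(x,y)$ near $(x_0,y_0)$. Finally, $\mu_\omega(V\cup V')$ and $\mu_\omega(V\cap V')$ are lower semicontinuous in $\omega$.

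Put $c=\sup_{\Omega\times X}f$ and
$$\rho(x,y)=\sup_{\omega\in\Omega}u(\omega,x,y)-c.$$

\smallskip
{\em Step 1. For every $x\in X$ and $\epsilon>0$, the open set $\{\omega:f(\omega,x)>c-\epsilon\}$ is dense in $\Omega$.}

There is a nonempty open set $B'\times U\subseteq\Omega\times X$ on which $f>c-\epsilon$. Let $B\subseteq\Omega$ be nonempty and open. By Lemma~\ref{L-point} there are $g\in G$ and $\omega\in B$ with $(g\omega,gx)\in B'\times U$. Then $f(\omega,x)=f(g\omega,gx)>c-\epsilon$.

\smallskip
{\em Step 2. The function $\rho$ is an invariant pseudometric on $X$.}

Clearly $\rho$ is symmetric and invariant. Step 1 gives $\rho\geq0$ and $\rho(x,x)=0$. Let $x,y,w\in X$. The sets $O_x\cup O_y$ and $O_y\cup O_w$ have union containing $O_x\cup O_w$ and intersection containing $O_y$. Hence
$$u(\omega,x,w)+f(\omega,y)\le u(\omega,x,y)+u(\omega,y,w)\le\rho(x,y)+\rho(y,w)+2c.$$
For $\epsilon>0$, the set of $\omega$ with $u(\omega,x,w)>\rho(x,w)+c-\epsilon$ is open and nonempty. By Step 1 it contains a point with $f(\omega,y)>c-\epsilon$. Therefore $\rho(x,w)-2\epsilon\le\rho(x,y)+\rho(y,w)$, and the triangle inequality follows.

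\smallskip
{\em Step 3. The pseudometric $\rho$ is continuous.}

Fix $x_0\in X$ and $\epsilon>0$. It suffices to find a neighborhood $U$ of $x_0$ such that $\rho\le\epsilon$ on $U\times U$. By Step 1 there is $\omega_0$ with $v(\omega_0,x_0,x_0)>c-\epsilon$. Choose open sets $B\ni\omega_0$ and $U\ni x_0$ such that $v>c-\epsilon$ on $B\times U\times U$. Since
$$u(\omega,x,y)+v(\omega,x,y)=f(\omega,x)+f(\omega,y)\le2c,$$
we obtain
\begin{equation}\label{E-small}
u<c+\epsilon\quad\text{on }B\times U\times U.
\end{equation}
Suppose that $\rho(x,y)>\epsilon$ for some $x,y\in U$. By lower semicontinuity there are nonempty open $B'\subseteq\Omega$ and $U_1,U_2\subseteq U$ such that $u>c+\epsilon$ on $B'\times U_1\times U_2$. By Lemma~\ref{L-return}, some $g\in G$ sends a point of $B\times U_1\times U_2$ into $B'\times U_1\times U_2$. As $u$ is invariant, this contradicts \eqref{E-small}.

\smallskip
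{\em Step 4. Conclusion.}

Let $(x,y)\in S(X)$. By Steps 2 and 3, $\rho(x,y)=0$. Suppose that the open set $W=O_x\setminus\overline{O_y}$ is nonempty. Take $\delta$ and $C$ for $W$ as in Lemma~\ref{L-measures}. By Step 1 there is $\omega\in C$ with $f(\omega,y)>c-\delta$. Then
$$u(\omega,x,y)\geq\mu_\omega(W)+f(\omega,y)>c,$$
so $\rho(x,y)>0$, a contradiction. Thus $O_x\subseteq\overline{O_y}$, and symmetrically $O_y\subseteq\overline{O_x}$.
\end{proof}

\subsection{Transitivity of regional proximality}

The following theorem contains the first assertion of Theorem~\ref{thm:main1}. Condition (3) extends the description of $S(X)$ by difference sets that goes back to Veech \cite{Veech} in the abelian case.

\begin{theorem}\label{T-RP}
Let $G\in\cW_4$, let $X$ be a minimal $G$-flow, and let $x,y\in X$. The following are equivalent:
\begin{enumerate}
\item $(x,y)\in S(X)$;
\item for every open $U\ni x$ and every nonempty open $W\subseteq X$, there is $g\in N(U,W)$ with $gy\in W$;
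\item for every open $U\ni x$ there is a sequence $(g_n)_{n\geq1}$ in $G$ such that $g_m^{-1}g_ny\in U$ whenever $m<n$;
\item $(x,y)\in Q(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): Apply Proposition~\ref{P-sections} with $Z=X$ and $O=G(W\times W)$. By minimality $x\in O_x$, and hence $x\in\overline{O_y}$. So there is $x'\in U$ with $(y,x')\in O$. This means that $gy\in W$ and $gx'\in W$ for some $g$.

(2)$\Rightarrow$(3): Put $W_0=X$. Given a nonempty open set $W_{n-1}$, choose $g_n\in N(U,W_{n-1})$ with $g_ny\in W_{n-1}$, and put $W_n=W_{n-1}\cap g_nU$. For $m<n$ we have $g_ny\in W_{n-1}\subseteq g_mU$.

(3)$\Rightarrow$(4): Let $U\ni x$ be open, let $(g_n)$ be as in (3), and let $\alpha$ be a neighborhood of the diagonal. Cover $X$ by finitely many open sets $W$ with $W\times W\subseteq\alpha$. There are $m<n$ such that $g_my$ and $g_ny$ lie in the same one. Then $x'=g_m^{-1}g_ny\in U$ and $g_m(x',y)=(g_ny,g_my)\in\alpha$.

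(4)$\Rightarrow$(1): This is part of Theorem~\ref{T-EG}.
\end{proof}

\subsection{Products of minimal flows}

\begin{proposition}\label{P-products}
Let $X_1,\dots,X_n$ be minimal $G$-flows. Assume either that $n=2$ and $G\in\cW_4$, or that $G\in\cW$. If $\prod_i(X_i)_{\eq}$ is transitive, then so is $\prod_iX_i$.
\end{proposition}

\begin{proof}
We may assume $n\geq2$. Let $\pi_i:X_i\to(X_i)_{\eq}$ be the factor maps and let $\pi=\prod_i\pi_i$. Let $O$ be a nonempty open invariant subset of $\prod_iX_i$. We must show that $O$ is dense. Replacing $O$ by the interior of its closure, we may assume that every open subset of $\overline O$ is contained in $O$.

Choose nonempty open $U_i\subseteq X_i$ with $\prod_iU_i\subseteq O$, and let $V_i$ be the interior of $\pi_i(U_i)$. It is nonempty because $\pi_i$ is semi-open. If $y\in\pi_1^{-1}(V_1)$, then $(x,y)\in S(X_1)$ for some $x\in U_1$. Proposition~\ref{P-sections}, with $X=X_1$ and $Z=X_2\times\dots\times X_n$, gives
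$$U_2\times\dots\times U_n\subseteq O_x\subseteq\overline{O_y}.$$
So the open set $\pi_1^{-1}(V_1)\times U_2\times\dots\times U_n$ lies in $\overline O$, and hence in $O$. Treating the other coordinates in turn, we get $\pi^{-1}(V)\subseteq O$ for $V=\prod_iV_i$. By invariance, $\pi^{-1}(GV)\subseteq O$.

The set $GV$ is dense by hypothesis, and $\pi$ is semi-open. Therefore $\pi^{-1}(GV)$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Proposition~\ref{P-products} gives (1)$\Rightarrow$(3), and (2) is a special case of (3). Since $\partial G$ is minimal and has no nontrivial equicontinuous factor, (2) implies (1).
\end{proof}

A group is {\em minimally almost periodic} if it has no nontrivial homomorphism to a compact Hausdorff group. Equivalently, it has no nontrivial minimal equicontinuous flow (see \cite[Chapter 3]{Aus}). The square of a nontrivial equicontinuous flow is not transitive, so Theorem~\ref{thm:main3} has the following consequence.

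\begin{corollary}\label{C-allwm}
Every minimal $G$-flow is weakly mixing of all orders if and only if $G$ is minimally almost periodic and $G\in\cW$.
\end{corollary}

\section{Groups with Weakly Mixing Boundaries\label{sec:4}}

In this section we prove Theorem~\ref{thm:main2}. We first treat wreath products, and then pass to other groups by means of invariant means.

Recall that $H\wr\Z=\Lambda\rtimes\langle t\rangle$, where $\Lambda=\bigoplus_\Z H$ and $(tbt^{-1})_j=b_{j-1}$ for $b\in\Lambda$.

\begin{lemma}\label{L-wreath}
If $H$ is countable, then $G=H\wr\Z$ belongs to $\cW$.
\end{lemma}

\begin{proof}
Fix a probability measure on $H$ of full support, and let $\lambda$ be the product measure on $\Sigma=H^\Z$. Let $\Lambda$ act on $\Sigma$ by left multiplication, and let $t$ act by $(ts)_j=s_{j-1}$. This defines an action of $G$ preserving the measure class of $\lambda$. Let $X$ be a $G$-boundary. We first construct a positive unital linear map $\Phi:C(X,\R)\to L^\infty(\Sigma,\lambda)$ such that
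\begin{equation}\label{E-equivariant}
\Phi(\phi\circ g)=\Phi(\phi)\circ g\qquad(g\in G).
\end{equation}

For $s\in\Sigma$ and a finite set $J\subseteq\Z$, let $s_J\in\Lambda$ agree with $s$ on $J$ and be trivial elsewhere. For $n\geq1$ and $k\in\Z$ put
$$\gamma_{n,k}(s)=s_{[k-2n,k+2n]}\,t^k\in G.$$
Then $\gamma_{n,k}(ts)=t\gamma_{n,k-1}(s)$. If $b\in\Lambda$ is supported in $[-n,n]$ and $0\le k<n$, then $\gamma_{n,k}(bs)=b\gamma_{n,k}(s)$. Fix $x_0\in X$ and define
$$\Phi_n(\phi)(s)=\frac1n\sum_{k=0}^{n-1}\phi\big(\gamma_{n,k}(s)x_0\big).$$
The two identities show that $\|\Phi_n(\phi\circ g)-\Phi_n(\phi)\circ g\|_\infty\to0$ for $g\in\Lambda\cup\{t\}$. Let $\Phi(\phi)$ be the weak* limit of $\Phi_n(\phi)$ along a fixed free ultrafilter. Composition with an element of $G$ is weak* continuous on $L^\infty(\Sigma,\lambda)$. So \eqref{E-equivariant} holds for $g\in\Lambda\cup\{t\}$, and hence for all $g$.

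Let $U,V\subseteq X$ be nonempty and open. Choose continuous $\phi,\psi:X\to[0,1]$ with maximum $1$, supported in $U$ and $V$ respectively. Apply \eqref{E-boundary} to the measure $\nu=\int\Phi(\cdot)\,d\lambda$. By \eqref{E-equivariant},
$$1=\sup_g\nu(\phi\circ g)\le\|\Phi(\phi)\|_\infty,$$
and the same holds for $\psi$. Thus $E=\{\Phi(\phi)>1/2\}$ and $E'=\{\Phi(\psi)>1/2\}$ have positive measure.

The Bernoulli shift $t$ is mixing, so $\lambda(E\cap t^{-k}E')>0$ for all large $k$. On this set $\Phi(\phi+\psi\circ t^k)>1$. Since $\Phi$ is positive and unital, $\phi(x)+\psi(t^kx)>1$ for some $x\in X$. Then $x\in U$ and $t^kx\in V$. We have shown that $N(U,V)$ contains all large powers of $t$. Any finitely many such sets therefore intersect, and every finite power of $X$ is transitive.
\end{proof}

By an {\em invariant mean} on a $G$-set $I$ we mean a $G$-invariant finitely additive probability measure defined on all subsets of $I$.

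\begin{lemma}\label{L-mean}
Suppose that $G$ acts on a set $I$ with an invariant mean, and that every point stabilizer $G_i$ belongs to $\cW$. Then $G\in\cW$.
\end{lemma}

\begin{proof}
Let $m$ be an invariant mean and let $X$ be a $G$-boundary. For one point $i$ in each orbit, use Theorem~\ref{T-Fur} to choose a $G_i$-boundary $Y_i\subseteq P(X)$, and put $Y_{gi}=gY_i$. This is well defined, and $Y_i$ is a $G_i$-boundary for every $i\in I$. For a nonempty open $U\subseteq X$ let
$$E_U=\{i\in I:\nu(U)\le1/2\text{ for all }\nu\in Y_i\}.$$

We claim that $m(E_U)=0$. Pick any $\nu_i\in Y_i$ and define $\nu\in P(X)$ by $\nu(\phi)=\int\nu_i(\phi)\,dm(i)$. Let $\phi:X\to[0,1]$ be continuous, with maximum $1$ and support in $U$. Since $g\nu_i\in Y_{gi}$, we have $\nu_i(\phi\circ g)\le1/2$ for $i\in g^{-1}E_U$. Hence
$$\nu(\phi\circ g)\le1-\tfrac12m(g^{-1}E_U)=1-\tfrac12m(E_U)$$
for every $g\in G$. The claim follows from \eqref{E-boundary}.

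Let $U_1,\dots,U_n,V_1,\dots,V_n\subseteq X$ be nonempty and open. By the claim, some $i\in I$ lies outside all the sets $E_{U_j}$ and $E_{V_j}$. The sets
$$\{\eta\in Y_i:\eta(U_j)>1/2\}\quad\text{and}\quad\{\eta\in Y_i:\eta(V_j)>1/2\}$$
are then nonempty and open in $Y_i$. As $Y_i^n$ is transitive under $G_i$, there are $g\in G_i$ and $\eta_1,\dots,\eta_n\in Y_i$ with $\eta_j(U_j)>1/2$ and $\eta_j(g^{-1}V_j)>1/2$ for all $j$. Thus $g\in\bigcap_jN(U_j,V_j)$.
\end{proof}

\begin{proposition}\label{P-commuting}
Let $N$ be a normal subgroup of $G$ with $G/N$ amenable. Suppose that for every finitely generated $H\le N$ there is $t\in G$ such that $H$ commutes with $t^kHt^{-k}$ for all $k\neq0$. Then $G\in\cW$.
\end{proposition}

\begin{proof}
For each finitely generated $H\le N$ choose such a $t$, and put $L_H=\langle H,t\rangle$. This group is a quotient of $H\wr\Z$, so it belongs to $\cW$ by Lemma~\ref{L-wreath}. Let $I$ be the disjoint union of the $G$-sets $G/L_H$. Its point stabilizers are conjugates of the groups $L_H$.

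The point mass at $L_H\in G/L_H$ is fixed by $H$. These point masses form a net, directed by inclusion of the subgroups $H$, and any weak* cluster point is an $N$-invariant mean on $I$. So the $N$-invariant means form a nonempty compact convex set. Since $N$ is normal, $G/N$ acts on this set by affine homeomorphisms, and by amenability there is a fixed point. Now apply Lemma~\ref{L-mean}.
\end{proof}

\begin{corollary}\label{C-wreath}
Let $H$ be any group and let $A$ be an amenable group with an element of infinite order. Then $H\wr A\in\cW$.
\end{corollary}

\begin{proof}
Take $N=\bigoplus_AH$, and let $a\in A$ have infinite order. A finitely generated subgroup of $N$ is supported on a finite set $F\subseteq A$. For large $r$ we have $a^{rk}\notin FF^{-1}$ for all $k\neq0$. Then $t=a^r$ is as required in Proposition~\ref{P-commuting}.
\end{proof}

An increasing homeomorphism of $\R$ is {\em piecewise projective} if $\R$ can be divided into finitely many intervals, on each of which it agrees with an element of $\mathrm{PSL}_2(\R)$. The following argument is the one used in \cite{Cal, Mon22}, and we include it for completeness.

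\begin{proposition}\label{P-projective}
Every group $G$ of piecewise projective homeomorphisms of $\R$ belongs to $\cW$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{P-commuting} to the second derived subgroup $N=G''$. Let $H\le N$ be finitely generated. Then $H\le K''$ for some finitely generated $K\le G$. The set of points moved by a piecewise projective homeomorphism is a finite union of open intervals. Hence the set of points not fixed by $K$ is a finite disjoint union of open intervals $I_1,\dots,I_m$, each invariant under $K$.

At an end of $I_i$, finite or infinite, the one-sided germs of elements of $K$ lie in the stabilizer of a point in $\mathrm{PSL}_2(\R)$. This stabilizer is metabelian. So every element of $K''$ is the identity near both ends of each $I_i$. It follows that $H$ is supported in $J_1\cup\dots\cup J_m$ for some compact intervals $J_i\subseteq I_i$.

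We claim that for $r\le m$ and any compact intervals $J_i\subseteq I_i$, $i\le r$, there is $t\in K$ with $tJ_i\cap J_i=\varnothing$ for all $i\le r$. We use induction on $r$, the case $r=0$ being trivial. Write $J_r=[a,b]$. Since $K$ fixes no point of $I_r$, the supremum of $Ka$ is the right end of $I_r$. Choose $h\in K$ with $ha>b$. For $i<r$, let $J_i'\subseteq I_i$ be a compact interval containing $J_i\cup h^{-1}J_i$. By induction there is $g\in K$ with $gJ_i'\cap J_i'=\varnothing$ for all $i<r$. Replacing $g$ by $g^{-1}$ if necessary, we may assume $ga\geq a$. Put $t=hg$. Then $ta>b$, and for $i<r$,
$$tJ_i\cap J_i=h(gJ_i\cap h^{-1}J_i)=\varnothing.$$
This proves the claim.

Take $t$ as in the claim with $r=m$. Since $t$ is increasing, $t^kJ_i\cap J_i=\varnothing$ for all $k\neq0$. Thus $H$ and $t^kHt^{-k}$ have disjoint supports, and so they commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
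The groups in the statement belong to $\cW$ by Corollary~\ref{C-wreath} and Proposition~\ref{P-projective}, and they have property (Q) by Theorem~\ref{T-RP}. Lodha and Moore \cite{LM} constructed a finitely presented nonamenable group of piecewise projective homeomorphisms of $\R$. Proposition~\ref{P-projective} applies to each of its subgroups.
\end{proof}

\begin{example}\label{E-allwm}
Let $H$ be a finitely generated nonamenable simple group, such as Thompson's group $T$. Let $A$ be the commutator subgroup of the topological full group of an infinite minimal subshift $(Y,\sigma)$. This group is infinite, finitely generated and simple \cite{Mat}, and it is amenable \cite{JM}. It has elements of infinite order: one is the commutator of $\sigma$ with the first return map to a nonempty clopen set $U$ disjoint from $\sigma U$. By Corollary~\ref{C-wreath}, the finitely generated nonamenable group $G=H\wr A$ belongs to $\cW$.

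Finitely generated linear groups are residually finite, so a finitely generated infinite simple group is minimally almost periodic by the Peter--Weyl theorem. Since $G$ is generated by copies of $H$ and $A$, it is minimally almost periodic too. By Corollary~\ref{C-allwm}, every minimal $G$-flow is weakly mixing of all orders.
\end{example}

\section{Two Obstructions\label{sec:5}}

We close with two ways in which property (Q) can fail. The first shows that Theorem~\ref{thm:main1} is sharp. The second gives Theorem~\ref{thm:main4}.

\subsection{Three copies of the boundary do not suffice}

The flow in the next example is a finite cover of the projective line, as in McMahon's counterexample \cite{McM76}. Our additional observation is that the acting group can be chosen in $\cW_3$. This completes the proof of Theorem~\ref{thm:main1}.

\begin{example}\label{E-sharp}
Let $p:\R\to\Pj^1(\R)$ be the universal covering, with deck group $\Z$ acting by translations. Let $G$ be the group of all homeomorphisms of $\R$ that cover an element of $\mathrm{PGL}_2(\Q)$.

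We first show that $G\in\cW_3$. The group $G$ acts $3$-transitively on $I=\Pj^1(\Q)$, and the point stabilizers are solvable. So there is an equivariant map $i\mapsto\nu_i$ from $I$ to $P(\partial G)$. For a nonempty open $U\subseteq\partial G$, the set
$$I_U=\{i\in I:\nu_i(U)>1/2\}$$
is infinite. Indeed, let $i_1,\dots,i_r$ be distinct and let $\nu$ be the average of $\nu_{i_1},\dots,\nu_{i_r}$. If $(g\nu)(U)>1-1/(2r)$, then $gi_1,\dots,gi_r$ all lie in $I_U$.

Given nonempty open $U_j,V_j\subseteq\partial G$ for $j=1,2,3$, choose distinct points $i_j\in I_{U_j}$ and distinct points $i_j'\in I_{V_j}$. Take $g\in G$ with $gi_j=i_j'$ for all $j$. Then $U_j$ and $g^{-1}V_j$ both have $\nu_{i_j}$-measure greater than $1/2$. Hence $g\in\bigcap_jN(U_j,V_j)$.

Next we show that $G$ fails property (Q). Each $g\in G$ is monotone and satisfies $g(x+1)=g(x)\pm1$, with a sign depending only on $g$. So $G$ acts on the circle $X=\R/3\Z$. This flow is minimal, because $\mathrm{PGL}_2(\Q)$ acts minimally on $\Pj^1(\R)$ and $G$ contains the deck group. Let $d$ be the usual metric on $X$.

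If $0<y-x<1$, then $p([x,y])$ is a closed arc that misses some rational point. Moving this point to $\infty$ and applying $z\mapsto z/n$, we can make the arc, and hence the interval $[x,y]$, arbitrarily short. Thus all pairs with $d<1$ belong to $Q(X)$. On the other hand, the closed set $\{d\geq1\}\subseteq X^2$ is invariant and misses the diagonal, so no pair with $d>1$ belongs to $Q(X)$. Therefore $(0,3/4)$ and $(3/4,3/2)$ are in $Q(X)$, while $(0,3/2)$ is not.
\end{example}

\subsection{Quasimorphisms}

A map $\phi:G\to\R$ is a {\em quasimorphism} if $|\phi(gh)-\phi(g)-\phi(h)|$ is bounded on $G\times G$. Every acylindrically hyperbolic group has a quasimorphism that is not at bounded distance from any homomorphism \cite{BF, HO}. So the second assertion of Theorem~\ref{thm:main4} follows from the first.

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
Let $\phi$ be a quasimorphism. After rescaling we may assume that $|\phi(gh)-\phi(g)-\phi(h)|\le1$. Let $\T=\R/30\Z$, and write $\|\cdot\|$ for the distance to $0$ in $\T$. Let $G$ act on $\T^G$ by $(gx)(h)=x(hg)$. The set
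$$Y=\{x\in\T^G:\|x(gh)-x(h)-\phi(g)\|\le1\text{ for all }g,h\in G\}$$
is closed and invariant, and it contains the reduction of $\phi$ modulo $30$. Let $X$ be a minimal subflow of $Y$, and let $e$ be the identity of $G$.

For $x,y\in X$ and $g\in G$, the differences $x(g)-y(g)$ and $x(e)-y(e)$ are at distance at most $2$. Since $x(g)=(gx)(e)$, it follows that $\|x(e)-y(e)\|\le2$ for all $(x,y)\in Q(X)$. By property (Q), this holds whenever $x$ and $y$ have the same image under $\pi:X\to X_{\eq}$.

Cover $\T$ by closed arcs $J_1,\dots,J_{30}$ of length $1$. For $z\in X_{\eq}$, let $a(z)$ be the midpoint of the first $J_i$ such that $z$ lies in the closed set $\pi(\{x\in X:x(e)\in J_i\})$. Then $a$ is Borel, and $\|a(\pi(x))-x(e)\|\le3$ for all $x\in X$. Consequently
$$\|a(gz)-a(z)-\phi(g)\|\le7\qquad(g\in G,\ z\in X_{\eq}).$$
Let $c(g,z)$ be the unique real number in $[\phi(g)-7,\phi(g)+7]$ that represents $a(gz)-a(z)$. The number
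$$c(gh,z)-c(g,hz)-c(h,z)$$
lies in $30\Z$ and has absolute value at most $22$, so it is zero.

The equicontinuous flow $X_{\eq}$ has an invariant Radon probability measure $m$. Integrating the last identity shows that $\theta(g)=\int c(g,z)\,dm(z)$ is a homomorphism. It satisfies $|\theta-\phi|\le7$.
\end{proof}

Property (Q) clearly passes to quotients. It does not pass to subgroups: if $F_2$ is the free group of rank two, then $F_2\wr\Z$ has the property by Theorem~\ref{thm:main2}, while $F_2$ fails it by Theorem~\ref{thm:main4}.

Neither of our criteria decides the case of $\mathrm{SL}_3(\Z)$. Its quasimorphisms are bounded. The real projective plane is one of its boundaries, and the group acts properly on the open set of quadruples in general position, so it is not in $\cW_4$.

\begin{question}
Does $\mathrm{SL}_3(\Z)$ have property {\rm (Q)}?
\end{question}

\end{document}
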